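\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amssymb,amsmath,latexsym,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\io}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\phi{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{blk}[thm]{\hspace{-0.45em}}
\newenvironment{blank}{\begin{blk}\rm}{\end{blk}}
\newenvironment{proof}{\noindent{\bf Proof} }{\hfill$\Box$\medskip}

\begin{document}
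\title{\Large\bf Free crossed resolutions of least rank for finite groups\\
and smallest presentations of modules of identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic polynomial time algorithm which takes a
presentation and the multiplication table of a finite group, and
presents the module of identities among relations with the least
possible numbers of generators and relations. It continues to a free
crossed resolution of least rank in every dimension above two, with a
contracting homotopy of the universal cover. For groups with periodic
cohomology the ranks may be too large by one. For the module of
identities this excess can be removed at a cost depending only on the
order of the group.
\end{abstract}

\noindent{\sc AMS Classification}: 20F05, 20J05, 20C10, 68W30.

\section*{Introduction}

The aim of this work is to compute, for a finite presentation
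$\cP=\langle X\mid\omega:R\to F(X)\rangle$ of a finite group $G$, a
presentation of the $G$-module $\pi(\cP)$ of identities among relations
which is as small as it can be. This module is the kernel of the free
crossed module $\delta_2:C(R)\to F(X)$. It is also the second homotopy
module of the 2-complex of $\cP$.

Brown and Razak Salleh \cite{BR} obtained from a 0-combing and a
1-combing of the Cayley graph a family of generators $\gamma[g,r]$ of
$\pi(\cP)$, indexed by $G\times R$. Once these have been expressed in
terms of a subfamily $J$, their method gives defining relations indexed
by $G\times J$, and it goes on in the same way to a free crossed
resolution. Each stage multiplies the rank by $|G|$ unless a reduction
is made, and they identify this reduction as the more serious of the
two problems left by their method. The other is to find the 1-combing.
We treat both problems for finite groups.

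Throughout, $G\ne1$ is a finite group given by its multiplication
table, together with the images of the elements of $X$. The relators
are written out as words, and it is assumed that $\cP$ does present
$G$. All algorithms are deterministic. We write $\ell$ for the number
of prime factors of $|G|$, counted with multiplicity, so that
$\ell\le\log_2|G|$.

\medskip
\noindent{\bf Theorem A} {\em There is a polynomial time algorithm
which, given $G$ and $\cP$, finds a presentation of the $G$-module
$\pi(\cP)$, with $f_3$ generators and $f_4$ relations, such that the
following hold.
\begin{enumerate}[\rm(i)]
\item Unless $G$ has periodic cohomology of period dividing $4$, no
finite presentation of $\pi(\cP)$ has fewer than $f_3$ generators, and
none has fewer than $f_4$ relations. In the excluded case each number
exceeds the least possible by at most one.
\item If $\ell\ge2$ then
$$f_3\le |R|-|X|+\ell+\binom{\ell+1}{3},\qquad f_4\le\binom{\ell+3}{4},$$
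with equality for every presentation of an elementary abelian group.
\end{enumerate}}

The generators are returned as products of powers of the
$\gamma[g,r]$, with exponents in binary, and the same exponents serve
for every choice of the combings. The next result gives all the higher
syzygies. A resolution is {\em of finite type} if it has finite rank in
each dimension.

\medskip
\noindent{\bf Theorem B} {\em There is an algorithm which, given $G$,
$\cP$ and $n\ge3$, extends $\cP$ to an $n$-truncated free crossed
resolution of $G$, with ranks $f_3,\ldots,f_n$, and finds a partial
contracting homotopy of its universal cover. It runs in time polynomial
in the length of the input, $n$ and $f_3+\cdots+f_n$.

If $G$ does not have periodic cohomology, then every $f_i$ is the least
rank in dimension $i$ of a free crossed resolution of finite type
extending $\cP$, and for $i\ge4$ it is the least for any presentation
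of $G$. If $G$ has periodic cohomology, then $f_i$ exceeds this least
rank by at most one. For $i\ge4$ and $\ell\ge2$ we have
$f_i\le\binom{i+\ell-1}{i}$, with equality for elementary abelian
groups.}
\medskip

Thus the time is polynomial in $n$ for a fixed group. In general it is
polynomial in $|G|$, the length of $\cP$ and $2^n$, whereas the
unreduced construction has $|R||G|^{n-2}$ generators in dimension $n$.

The groups with periodic cohomology are those whose Sylow subgroups are
all cyclic or generalised quaternion \cite[VI.9]{KB}. These too can be
treated exactly, if we give up some uniformity in $G$.

\medskip
\noindent{\bf Theorem C} {\em There is a variant of the algorithm of
Theorem B which, for every finite group $G$, uses at each stage the
least possible number of generators for the kernel of the preceding
boundary. The bound on its running time is that of Theorem B multiplied
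by a computable function of $|G|$. In particular, for each fixed finite
group it finds in polynomial time a presentation of $\pi(\cP)$ with the
least number of generators and the least number of relations.}
\medskip

One would like this function of $|G|$ to be a polynomial, so that the
exception in Theorem A could simply be deleted. We have not proved
this. Section \ref{periodic} reduces the remaining decision, in
polynomial time, to one isomorphism test for lattices of rank less than
$2|G|$.

In section \ref{procedure} we set out the procedure and deduce the
three theorems from results proved later. Section \ref{s3} treats the
presentation of $S_3$ used in \cite{BR}. There $18$ generators and $24$
relations were reduced to $4$ and $5$. The least numbers are $2$ and $1$.

The method of \cite{BR} was implemented by logged rewriting in
\cite{HW}. Ellis \cite{El} gave a practical algorithm which constructs
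reasonably small resolutions together with contracting homotopies; see
also \cite{EK}. We know of no earlier algorithm for integral
resolutions of general finite groups which has a polynomial bound on its
running time and also guarantees least, or nearly least, ranks. The
{\em values} of the least ranks are not new. They were determined by
Swan \cite{Sw65}, who also found the exceptional behaviour of groups
with periodic cohomology; see \cite{GL} for extensions to other
lattices. The numerical bounds above are short consequences of his
formula and a theorem of Wall \cite{Wa}. Our contribution is to attain
Swan's ranks in polynomial time. We do not try to minimise $|R|$. That
leads to the relation gap problem, for which examples of a gap have
recently been found among infinite groups \cite{BBMN}.

The proofs have three ingredients.

\medskip
\noindent(i) {\em Pencils of morphisms}

The theorem of Forster and Swan \cite{Fo,Sw67} passes from generators
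modulo each prime to generators over $\Z$. The usual proof chooses the
generators one at a time, and each choice creates a new set of bad
primes. Followed literally, it asks for factorisations and gives no
polynomial bound on the numbers which occur. We choose all the
generators at once, on a line in the space of morphisms which is close
to a Kronecker pencil. Combined with the algorithm of
Cioc\u{a}nea-Teodorescu for finite modules \cite{CT}, this gives a
result of independent interest (Theorem \ref{FS}): {\em for any ring
with finitely generated additive group and any finitely generated
module, a generating set with at most one element more than the minimum
can be found in polynomial time.} For rings of integers of number
fields compare \cite{AGPS}. In this generality the extra element cannot
be avoided without solving the principal ideal problem.

\medskip
\noindent(ii) {\em Small bases}

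Iterating a polynomial time step $n$ times may produce numbers whose
length is exponential in $n$. We prevent this by keeping each module of
syzygies as an abstract lattice, in a basis whose action matrices are
bounded in terms of the rank alone. The cost of a stage then does not
depend on the earlier stages.

\medskip
\noindent(iii) {\em The rational type of a module of syzygies}

Over $\Q$, a module of syzygies differs from a free module by one copy
of the trivial representation. As in \cite{Sw65}, this allows the extra
generator in (i) to be dropped unless the cohomology is periodic. We
show that it can be dropped effectively.

\section{The computational procedure}\label{procedure}

Modules are right modules. We put $\Lambda=\Z G$ and
$\Sigma=\sum_{g\in G}g$, and write $d(M)$ for the least number of
generators of a module $M$. A {\em lattice} is a $\Lambda$-module which
is free of finite rank over $\Z$. It is given by the matrices of the
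elements of $G$. Kernels, cokernels and solutions of linear equations
over $\Z$ can be found in polynomial time \cite{KaBa}, and we use this
without comment.

An {\em $n$-truncated free resolution} is an exact sequence
$$F_n\stackrel{\pt_n}{\longrightarrow}\cdots\longrightarrow F_1
\stackrel{\pt_1}{\longrightarrow}F_0\stackrel{\pt_0}{\longrightarrow}\Z
\longrightarrow0$$
with $F_i$ free over $\Lambda$ of finite rank $f_i$. We put
$$K_i=\Ker\pt_i,\qquad \chi_i=f_i-f_{i-1}+\cdots+(-1)^if_0 .$$
Following Swan, for a prime $p$ let
\begin{equation}\label{nu}
\nu_n(p)=\max_S\left\lceil\frac{1}{\dim S}\sum_{i=0}^n(-1)^{n-i}\dim H^i(G,S)\right\rceil ,
\end{equation}
where $S$ runs through the simple $\F_pG$-modules and dimensions are
over $\F_p$. Let $\nu_n$ be the maximum of $\nu_n(p)$ over all primes,
and put $\nu_n^+=\max(\nu_n,1)$. We recall in section \ref{count} that
always $\chi_n\ge\nu_n\ge0$, and that $\nu_n^+=\nu_n$ unless $n$ is odd
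and $G$ has periodic cohomology of period dividing $n+1$.

\begin{blank}\label{fox}
Let $\phi:F(X)\to G$ be the quotient morphism, with kernel $N$. Put
$F_0=\Lambda$, $F_1=\Lambda^X$, $F_2=\Lambda^R$, with bases $e_x$ and
$e_r$ for the last two. Define $\nabla:F(X)\to F_1$ by $\nabla x=e_x$
and $\nabla(uv)=(\nabla u)\phi(v)+\nabla v$. Let $\pt_0$ be the
augmentation, $\pt_1e_x=\phi x-1$ and $\pt_2e_r=\nabla(\omega r)$.

We use the following results of Whitehead \cite{Wh}; see also
\cite{BH}. These maps form a 2-truncated free resolution. The
abelianisation $C(R)\to F_2$, $c\mapsto\ol c$, sends $r^u$ to
$e_r\phi(u)$, satisfies $\pt_2\ol c=\nabla\delta_2c$, and maps
$\pi(\cP)$ isomorphically to $K_2$. In particular, a free crossed
resolution of $G$ gives a free resolution of $\Z$ with the same ranks
in positive dimensions.
\end{blank}

\begin{blank}\label{pairs}
It follows that $c\mapsto(\delta_2c,\ol c)$ is a bijection from $C(R)$
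to the set of pairs $(w,v)\in N\times F_2$ with $\pt_2v=\nabla w$.
Indeed, the elements $c$ with $\delta_2c=w$ form a coset of $\pi(\cP)$,
and the solutions $v$ form a coset of $K_2$. We store elements of
$C(R)$ as such pairs. The operations are
$$(w,v)(w',v')=(ww',v+v'),\qquad (w,v)^u=(u\io wu,\,v\phi(u)).$$
\end{blank}

\begin{blank}\label{comb}
Let $\sigma(g)$ be a shortest word representing $g$. For an edge
$(g,x)$ of the Cayley graph put $w=\sigma(g)\,x\,\sigma(g\phi x)\io$.
Solve $\pt_2v=\nabla w$, taking $v=0$ if $w=1$, and put
$k_1(g,x)=(w,v)$. So the 1-combing is found by linear algebra. Extend
$k_1$ to a morphism from the free groupoid on the Cayley graph to
$C(R)$. The arrows of this groupoid are the pairs $(g,u):g\to g\phi u$
with $u\in F(X)$, and
\begin{equation}\label{h1}
\delta_2k_1(g,u)=\sigma(g)\,u\,\sigma(g\phi u)\io .
\end{equation}
The identities of \cite{BR} are
$\gamma[g,r]=k_1(g,\omega r)\io\,r^{\sigma(g)\io}$.

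Let $H_1:F_1\to F_2$ be the additive map sending $e_x(g\phi x)\io$ to
$\ol{k_1(g,x)}$. Then
\begin{equation}\label{H1}
\ol{k_1(g,u)}=H_1\bigl((\nabla u)(g\phi u)\io\bigr),
\end{equation}
because the two sides are groupoid morphisms which agree on edges. So
the additive map $t_2=1-H_1\pt_2$ sends $e_rg\io$ to
$\ol{\gamma[g,r]}$. Hence $t_2$ maps $F_2$ into $K_2$, and it is clearly
the identity on $K_2$. In particular the identity which corresponds to
$\sum n_{g,r}e_rg\io\in K_2$ is $\prod\gamma[g,r]^{n_{g,r}}$. This uses
only \eqref{h1}, and so holds for every choice of $\sigma$ and $k_1$.
\end{blank}

\begin{blank}\label{step}
Suppose that an $i$-truncated free resolution has been built, $i\ge2$,
together with a lattice $L_i$, an injection $\iota_i:L_i\to F_i$ with
image $K_i$, and additive maps $H_{i-1}:F_{i-1}\to F_i$ and
$t_i:F_i\to L_i$ such that
\begin{equation}\label{inv}
\iota_it_i=1-H_{i-1}\pt_i .
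\end{equation}
Note that \eqref{inv} implies $t_i\iota_i=1$. We start from $L_2=K_2$,
and each stage is as follows.
\begin{enumerate}[(a)]
\item Change to the basis of $L_i$ given by Proposition \ref{small}.
\item Use Theorem \ref{extend} to find a surjection
$\eps_{i+1}:F_{i+1}\to L_i$, where $F_{i+1}$ is free of rank
$f_{i+1}=\chi_i+\nu^+_{i+1}$. Put $\pt_{i+1}=\iota_i\eps_{i+1}$.
\item Let $L_{i+1}=\Ker\eps_{i+1}$, with inclusion $\iota_{i+1}$.
\item Find an additive section $s_i$ of $\eps_{i+1}$. Put $H_i=s_it_i$,
and define $t_{i+1}$ by $\iota_{i+1}t_{i+1}=1-s_i\eps_{i+1}$.
\end{enumerate}
Since $H_i\pt_{i+1}=s_it_i\iota_i\eps_{i+1}=s_i\eps_{i+1}$, equation
\eqref{inv} holds for $i+1$. Also $\pt_{i+1}H_i=\iota_it_i$, so that
\begin{equation}\label{contr}
\pt_{i+1}H_i=1-H_{i-1}\pt_i\qquad(i\ge2).
\end{equation}
\end{blank}

\begin{blank}\label{crossed}
Put $C_1=F(X)$, $C_2=C(R)$ and $C_i=F_i$ for $i\ge3$. Let
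$\delta_3c=(1,\pt_3c)$, and $\delta_i=\pt_i$ for $i\ge4$. By \ref{fox}
this is a truncated free crossed resolution. The elements of its
universal cover are pairs $(g,c)$ with $g\in G$. By
\cite[Section 9]{BR}, the maps $h_0(g)=(g,\sigma(g)\io)$ and
$h_i(g,c)=(1,k_i(g,c))$ form a partial contracting homotopy provided
that: $k_1$ is a morphism satisfying \eqref{h1}; for $i\ge2$ the map
$k_i$ is a morphism in $c$ with $k_i(g\phi u,c^u)=k_i(g,c)$; and
\begin{align*}
\delta_3k_2(g,c)&=k_1(g,\delta_2c)\io\,c^{\sigma(g)\io},\\
\delta_{i+1}k_i(g,c)&=-k_{i-1}(g,\delta_ic)+cg\io\qquad(i\ge3).
\end{align*}
We put $k_i(g,c)=H_i(\ol c\,g\io)$ for $i\ge2$, where $\ol c=c$ if
$i\ge3$. Only the displayed equations need comment. The second is
\eqref{contr}. In the first, both sides lie in $\pi(\cP)$ by
\eqref{h1}, and their abelianisations agree by \eqref{H1} and
\eqref{contr}.
\end{blank}

\begin{blank}{\bf Proof of Theorem B}
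Step (b) gives $\chi_i=\nu_i^+$ for $i\ge3$. Hence
\begin{equation}\label{ranks}
f_3=1-|X|+|R|+\nu_3^+,\qquad f_i=\nu_i^++\nu_{i-1}^+\quad(i\ge4).
\end{equation}
Any other truncated free resolution has
$f_i'=\chi_i'+\chi_{i-1}'\ge\nu_i+\nu_{i-1}$, and if it extends that of
\ref{fox} then $f_3'\ge\chi_2+\nu_3$. Now $\nu_j^+-\nu_j$ is $0$ or
$1$, and it is $0$ unless $j$ is odd and $G$ has periodic cohomology.
This proves the statements on least ranks. The bounds follow from
\eqref{ranks} and Proposition \ref{bounds}.

The work in \ref{comb}, and step (a) for $i=2$, take time polynomial in
the length of the input. After step (a), the lattice $L_i$ has a
description of length polynomial in $|G|f_i$. From this description and
the parity of $i$ alone, a fixed number of polynomial time operations
produce $\eps_{i+1}$, $s_i$, the lattice $L_{i+1}$ in its new basis,
and the matrices of $\iota_{i+1}$ and $t_{i+1}$ in that basis. So all
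these are found in time polynomial in $|G|f_i$, with a polynomial
independent of $i$. Each $\pt_{i+1}$ and $H_i$ is a product of two of
the matrices so obtained. Summing over $i$ gives the result.
\hfill$\Box$
\end{blank}

\begin{blank}{\bf Proof of Theorem A}
Take $n=4$, so that $F_4\to F_3\to K_2\cong\pi(\cP)$ is a presentation.
By \eqref{ranks} and Proposition \ref{bounds}, $f_3$ and $f_4$ are
polynomially bounded and satisfy (ii). Every finite presentation of
$\pi(\cP)$ extends \ref{fox} to a 4-truncated free resolution, and so
has at least $\chi_2+\nu_3$ generators and $\nu_4+\nu_3$ relations.
Since $\nu_4^+=\nu_4$, and $\nu_3^+=\nu_3$ outside the excluded case,
(i) follows. \hfill$\Box$
\end{blank}

\begin{blank}{\bf Proof of Theorem C}
Use Theorem \ref{exact} in step (b). The estimate of the time is as
before, and step (a) stops the factor depending on $|G|$ from
accumulating. By construction $f_3=d(\pi(\cP))$, and
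$f_4=\chi_3+\nu_4$ by Lemma \ref{swan} and Theorem \ref{extend}. Any
other finite presentation of $\pi(\cP)$ has $\chi_3'\ge\chi_3$, and
therefore has at least $\chi'_3+\nu_4\ge f_4$ relations. \hfill$\Box$
\end{blank}

\begin{rem}{\rm
Steps (a) to (c) may equally be started from the augmentation ideal.
When $G$ does not have periodic cohomology they then give a free
$\Z G$-resolution of $\Z$ of least rank in every dimension. Also, the
case $n=1$ of Theorem \ref{extend} finds in polynomial time a smallest
generating set of the relation module $N^{\rm ab}\cong K_1$, for every
finite group.}
\end{rem}

\section{A smallest presentation of the identities for $\mathbf{S_3}$}\label{s3}

Let $\cP$ have generators $x,y$ and relators $r,s,t$ with
$\omega r=x^3$, $\omega s=y^2$, $\omega t=xyxy$. We suppress $\phi$,
and write $\theta$ for the central element $1+x+x^2$ of $\Z S_3$. In
\cite[Section 2]{BR} it is shown that $\pi(\cP)$ is generated by four
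identities $\gamma_1,\ldots,\gamma_4$. The images of
$\gamma_1,\gamma_2,\gamma_3^y,\gamma_4$ in $K_2$ are
$$z_1=e_r(x-1),\quad z_2=e_s(y-1),\quad z_3=e_t(xy-1),\quad
z_4=(e_t-e_s)\theta-e_r(1+y).$$
Direct calculation, using $yx=x^2y$, gives
\begin{gather*}
z_1\theta=0,\qquad z_2y=-z_2,\qquad z_3x=-z_3y,\\
z_4(x-1)=-z_1(1-yx),\qquad z_4(y-1)=(z_3-z_2)\theta .
\end{gather*}

We claim that $a=z_1+z_2$ and $b=z_3+z_4$ generate $K_2$. Work in the
quotient by the submodule they generate. There $z_2\theta=-z_1\theta=0$
and $z_4=-z_3$. So the last equation reads $z_3+z_3x=z_3\theta$, which
gives $z_3x^2=0$. Hence $z_3=z_4=0$. The fourth equation and
$z_1y=-z_1$ now give $z_1(1+x)=0$. With $z_1\theta=0$ this gives
$z_1=0$, and so $z_2=0$. This proves the claim.

The group $K_2$ has rank $11$, so the relations between $a$ and $b$
form a group of rank one. We have $a\Sigma=0$, and $(\Sigma,0)$ is a
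primitive element of $\Lambda^2$. Therefore
$$\pi(\cP)\cong\langle\,a,b\mid a\Sigma=0\,\rangle .$$
As $11$ exceeds $6$ and is not a multiple of $6$, neither the number of
generators nor the number of relations can be lowered.

This example lies in the exceptional case, since $S_3$ has period $4$.
Here $\nu_3=0$ and $\nu_4=1$. The algorithm of Theorem A gives three
generators and two relations, and that of Theorem C gives two and one.

\section{Pencils of module morphisms}\label{pencils}

In this section $A$ is a ring whose additive group is finitely
generated, and all modules are finitely generated. Rings and modules
are given by presentations of their additive groups and by structure
constants.

Let $m\ge2$. A morphism $L\to M$ is {\em onto modulo $m$} if the
composite $L\to M/mM$ is surjective, that is, if its cokernel is finite
of order prime to $m$. A morphism is surjective if and only if it is
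onto modulo every prime. By Nakayama's lemma and the Chinese remainder
theorem, $d(M/mM)$ is the maximum of $d(M/pM)$ over the primes $p$
dividing $m$. We put
$$\lambda(M)=\max_p d(M/pM)\le d(M).$$
We shall apply the following result to the $A/mA$-module $M/mM$. It
does not require the factorisation of $m$.

\begin{thm}[Cioc\u{a}nea-Teodorescu {\cite[Theorem 3.3]{CT}}]\label{finite}
There is a deterministic polynomial time algorithm which, given a
finite ring and a finite module over it, finds a generating set of
least cardinality.
\end{thm}

Write $L[j]$ for the module of homogeneous forms of degree $j$ in two
commuting indeterminates $U,V$, with coefficients in $L$. Fix $t\ge1$.
For morphisms $a,c:L\to M$, applied coefficientwise, define
$$\Phi(a,c):L[t-1]\to M[t],\qquad e\mapsto U\,a(e)+V\,c(e).$$
Let $\kappa_0,\kappa_1:A^{t+1}\to A^t$ omit the last and the first
coordinate respectively. These two maps span a Kronecker pencil.

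\begin{lem}\label{kron}
{\rm(i)} The map $\Phi(\kappa_0,\kappa_1)$ is surjective.

{\rm(ii)} Suppose that $\Phi(a,c)$ is onto modulo a prime $p$, and that
the integers $u,v$ are not both divisible by $p$. Then $ua+vc$ is onto
modulo $p$.
\end{lem}
\begin{proof}
(i) Let $e_0,\ldots,e_t$ and $e'_0,\ldots,e'_{t-1}$ be the standard
bases, and put $e'_{-1}=e'_t=0$. Write $[j,i]=U^{t-j}V^je'_i$. For
$0\le j\le t-1$ and $0\le i\le t$, the image of $U^{t-1-j}V^je_i$ is
$[j,i]+[j+1,i-1]$. So modulo the image we have
$[j,i]\equiv\pm[j+i+1,-1]=0$ if $i+j<t$, and
$[j,i]\equiv\pm[j+i-t,t]=0$ if $i+j\ge t$.

(ii) Work modulo $p$. Every $y\in M$ is the value at $(u,v)$ of a form
of degree $t$, namely $u^{-t}U^ty$ or $v^{-t}V^ty$. Write this form as
$\Phi(a,c)e$. Evaluation at $(u,v)$ gives $y=(ua+vc)(e(u,v))$.
\end{proof}

The next proposition turns a morphism which is onto modulo $m$ into a
surjection, without changing it modulo $m$.

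\begin{prop}\label{lift}
There is a polynomial time algorithm for the following problem. We are
given $t\ge0$, morphisms $\alpha:L\to A^{t+1}$ and $\beta:A^t\to M$
with finite cokernels, a multiple $m\ge2$ of the order of
$\Coker(\beta\kappa_0\alpha)$, and a morphism $b:L\to M$ which is onto
modulo $m$. Find a morphism $y:L\to M$ such that $b+my$ is surjective.
\end{prop}
\begin{proof}
If $t=0$ then $mM=0$, and $y=0$ will do. Let $t\ge1$, and put
$a=\beta\kappa_0\alpha$ and $c=\beta\kappa_1\alpha$. By Lemma
\ref{kron}(i), $\Phi(a,c)$ is surjective after tensoring with $\Q$.

Let $D=(t+1)\rank M$ be the rank of $M[t]$. Some $D\times D$ minor of
the rational matrix of $\Phi(a,c+zb)$ is a polynomial in $z$, of degree
at most $D$, which is non-zero at $z=0$. It is therefore non-zero at
$z=1/(mj)$ for some $j\in\{1,\ldots,D+1\}$. Over $\Q$, the substitution
$V\mapsto mjV$ in source and target carries $\Phi(a,c+b/(mj))$ to
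$\Phi(a,b')$, where
$$b'=b+mjc .$$
So by trying these $D+1$ values we find $j$ such that $\Phi(a,b')$ has
finite cokernel. Compute the order $w$ of this cokernel. Using greatest
common divisors, compute the largest divisor $w'$ of $w$ prime to $m$,
and an integer $v$ with $0\le v<mw'$ and
$$v\equiv1\pmod m,\qquad v\equiv0\pmod{w'} .$$

Put $x=ma+vb'$, and let $p$ be a prime.
\begin{itemize}
\item If $p\mid m$, then $x\equiv b$ modulo $p$, and $b$ is onto modulo $p$.
\item If $p\mid w'$, then $x\equiv ma$ modulo $p$. This is onto modulo
$p$, because $p\nmid m$ and the order of $\Coker a$ divides $m$.
\item Otherwise $p\nmid mw$, and $x$ is onto modulo $p$ by Lemma
\ref{kron}(ii) applied to $\Phi(a,b')$.
\end{itemize}
Hence $x$ is surjective. Finally $x=b+my$ with
$y=a+\frac{v-1}{m}\,b+vjc$.
\end{proof}

\begin{thm}\label{FS}
There is a polynomial time algorithm which, given $A$, $M$ and a prime
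$p$, finds a generating family of $M$ with
$$\max\bigl(d(M/pM)+1,\ \lambda(M)\bigr)\le d(M)+1$$
members.
\end{thm}
\begin{proof}
Let $t=d(M/pM)$. By Theorem \ref{finite} we can find $\beta:A^t\to M$
which is onto modulo $p$, and so has finite cokernel. Put
$m=p\,|\Coker\beta|$ and $k=\max(t+1,d(M/mM))$. For a prime $q\nmid m$
we have $d(M/qM)\le t$, so that $k=\max(t+1,\lambda(M))$. By Theorem
\ref{finite} again, find $b:A^k\to M$ which is onto modulo $m$. Now
apply Proposition \ref{lift}, with $\alpha:A^k\to A^{t+1}$ the
projection to the first $t+1$ coordinates.
\end{proof}

\section{Small bases for lattices}\label{bases}

The following is a polynomial time form of the Jordan--Zassenhaus
theorem for finite groups. The use of gaps in a reduced basis of an
invariant quadratic form is taken from the classical proof of that
theorem by reduction theory.

\begin{prop}\label{small}
There is a polynomial time algorithm which, given a lattice $L$ of rank
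$s$, finds a $\Z$-basis in which the matrices of the elements of $G$
have entries of absolute value at most $s^2\,2^{s+s^2/2}$.
\end{prop}
\begin{proof}
Sum the standard inner product over $G$ to obtain an invariant positive
definite integral form, and apply the algorithm of \cite{LLL}. This
gives a basis $b_1,\ldots,b_s$, with Gram--Schmidt vectors $b_i^*$ of
squared lengths $B_i$, such that
$$b_i=b_i^*+\sum_{j<i}m_{ij}b_j^*,\quad |m_{ij}|\le\tfrac12,\qquad
B_{i+1}\ge\tfrac12B_i,\qquad |b_i|^2\le2^{i-1}B_i .$$
We show that this basis has the required property.

Call $i<s$ a {\em cut} if $B_j>|b_l|^2$ whenever $l\le i<j$. An element
of $L$ outside the span of $b_1,\ldots,b_i$ has squared length at least
$B_j$ for some $j>i$. Since $G$ preserves lengths, this span is
$G$-invariant when $i$ is a cut. The cuts divide $\{1,\ldots,s\}$ into
intervals. Taking orthogonal complements, we see that the $b_j^*$ with
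$j$ in one interval span a $G$-invariant subspace.

If $i<s$ is not a cut, choose $l\le i<j$ with $B_j\le|b_l|^2$. Then
$$B_{i+1}\le2^{j-i-1}B_j\le2^{j-i-1}\,2^{l-1}B_l\le2^{j-2}B_i\le2^sB_i .$$
So $B_i/B_j\le2^{s^2}$ whenever $i$ and $j$ lie in the same interval.

Now write $b_i^*g=\sum_jc_{ij}b_j^*$. Then $c_{ij}=0$ unless $i,j$ lie
in the same interval, and $c_{ij}^2B_j\le B_i$. Hence
$|c_{ij}|\le2^{s^2/2}$ for all $i,j$. The matrix expressing the $b_i$
in terms of the $b_j^*$ is unitriangular with entries of absolute value
at most $1$, so its inverse has entries of absolute value at most
$2^s$. Conjugating $(c_{ij})$ by this matrix gives the bound.
\end{proof}

\section{Local numbers of generators}\label{count}

The facts in this section are essentially due to Swan \cite{Sw65}. We
include the proofs, since we need them in an effective form. Fix an
$n$-truncated free resolution, $n\ge0$. As $\Q G$ is semisimple,
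exactness gives
\begin{equation}\label{rat}
(K_n\otimes\Q)\oplus\Q\cong(\Q G)^{\chi_n}\quad(n\text{ even}),\qquad
K_n\otimes\Q\cong(\Q G)^{\chi_n}\oplus\Q\quad(n\text{ odd}).
\end{equation}
In particular $\chi_n$ is determined by the rank of $K_n$ and the
parity of $n$.

If $p\nmid|G|$, then only $H^0$ contributes to \eqref{nu}, and there is
a non-trivial simple module because $G\ne1$. Hence
\begin{equation}\label{good}
\nu_i(p)=1\quad(i\text{ even}),\qquad\nu_i(p)=0\quad(i\text{ odd}),
\qquad\text{if }p\nmid|G| .
\end{equation}
So $\nu_i\ge1$ for even $i$, and $\nu_i\ge0$ for odd $i$.

\begin{lem}\label{swan}
For each simple $\F_pG$-module $S$,
\begin{equation}\label{hom}
\dim\Hom_G(K_n,S)=\chi_n\dim S+\sum_{i=0}^{n+1}(-1)^{n+1-i}\dim H^i(G,S).
\end{equation}
Consequently $d(K_n/pK_n)=\chi_n+\nu_{n+1}(p)$ and
$\lambda(K_n)=\chi_n+\nu_{n+1}$. Also $\chi_n\ge\nu_n$.
\end{lem}
\begin{proof}
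The complex
$$0\to\Hom_G(F_0,S)\to\cdots\to\Hom_G(F_n,S)\to\Hom_G(K_n,S)\to0$$
has cohomology $H^0(G,S),\ldots,H^{n+1}(G,S)$, and its Euler
characteristic gives \eqref{hom}. The multiplicity of $S$ in the
largest semisimple quotient of $K_n/pK_n$ is
$\dim\Hom_G(K_n,S)/\dim\End_GS$. For $\F_pG$ the multiplicity is
$\dim S/\dim\End_GS$. So by Nakayama's lemma $d(K_n/pK_n)$ is the
maximum over $S$ of $\lceil\dim\Hom_G(K_n,S)/\dim S\rceil$, as
required. Finally, for $n\ge1$ the module $F_n$ maps onto $K_{n-1}$, so
that $f_n\ge\chi_{n-1}+\nu_n$, that is $\chi_n\ge\nu_n$. For $n=0$ we
have $\nu_0=1\le f_0$.
\end{proof}

By \eqref{good}, $\lambda(K_n)$ is the larger of $d(K_n/|G|K_n)$ and
$d(K_n/pK_n)$, where $p$ is the least prime not dividing $|G|$. It can
therefore be computed in polynomial time by Theorem \ref{finite}.

\begin{lem}\label{corank}
Let $K$ be a lattice with $(K\otimes\Q)\oplus\Q\cong(\Q G)^{k+1}$, and
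let $f:\Lambda^{k+1}\to K$ have finite cokernel. Then
$\Img f\cong\Lambda^k\oplus\Lambda/\Sigma\Lambda$, and an isomorphism
can be found in polynomial time.
\end{lem}
\begin{proof}
The kernel of $f$ has rank one and trivial action, and the quotient by
it is torsion free. So it is generated by $z\Sigma$ for a primitive
vector $z\in\Z^{k+1}$. Extend $z$ to a basis of $\Z^{k+1}$, and use
this as a $\Lambda$-basis of $\Lambda^{k+1}$.
\end{proof}

\begin{lem}\label{period}
If $n$ is even and $\nu_{n+1}=0$, then $G$ has periodic cohomology of
period dividing $n+2$.
\end{lem}
\begin{proof}
We have $\lambda(K_n)=\chi_n$, so there is a morphism
$f:\Lambda^{\chi_n}\to K_n$ which is onto modulo $|G|$. Its cokernel
has order prime to $|G|$, and so has zero Tate cohomology. By
\eqref{rat}, Lemma \ref{corank} and dimension shifting,
$$\Z/|G|\cong\hat H^0(G,\Z)\cong\hat H^{n+1}(G,K_n)\cong
\hat H^{n+1}(G,\Lambda/\Sigma\Lambda)\cong\hat H^{n+2}(G,\Z).$$
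This is a standard criterion for $n+2$ to be a period
\cite[Theorem VI.9.1]{KB}.
\end{proof}

\section{Extending a resolution by one step}

We can now justify step (b) of \ref{step}.

\begin{thm}\label{extend}
There is a polynomial time algorithm which, given the parity of $n$ and
a lattice $K$ isomorphic to the kernel $K_n$ of some $n$-truncated free
resolution, finds a generating family of $K$ with $\chi_n+\nu^+_{n+1}$
members. This number is $d(K)$, except possibly when $n$ is even and
$\nu_{n+1}=0$.
\end{thm}
\begin{proof}
The last statement follows from the first and Lemma \ref{swan}. Write
$\chi=\chi_n$, and let $p$ be the least prime not dividing $|G|$. By
Lemma \ref{swan} and \eqref{good}, Theorem \ref{FS} gives
$\chi+\max(1,\nu_{n+1})$ generators when $n$ is even, and
$\chi+\max(2,\nu_{n+1})$ generators when $n$ is odd. So it remains to
treat the case that $n$ is odd and $\nu_{n+1}=1$. We recognise this
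case by computing $\lambda(K)$, which then equals $\chi+1$.

Consider the two quotient lattices
$$K'=K/K^G,\qquad K''=K/\{y\in K: y\Sigma=0\}.$$
The action on $K''$ is trivial, and $K''$ has rank $\chi+1$ by
\eqref{rat}. For a prime $q\nmid|G|$, the central idempotent
$\Sigma/|G|$ splits $K/qK$ as $K'/qK'\oplus K''/qK''$, and it splits
every submodule correspondingly. Therefore
\begin{itemize}
\item[$(*)$] a family in $K$ generates $K$ modulo $q$, where
$q\nmid|G|$, as soon as its images generate $K'$ and $K''$.
\end{itemize}

The semisimple module $K'/pK'$ has no trivial summand. For a
non-trivial simple $\F_pG$-module $S$, equation \eqref{hom} gives
$\dim\Hom_G(K',S)=\chi\dim S$. Hence $d(K'/pK')\le\chi$, and by Theorem
\ref{finite} we can find $\beta:\Lambda^{\chi}\to K'$ with finite
cokernel. Put $m=|G|\,|\Coker\beta|$.

Since $\lambda(K)=\chi+1$, we can find $b=(b_0,\ldots,b_\chi)$ in
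$K^{\chi+1}$ which generates $K$ modulo $m$. Its image is a basis of
$K''/mK''\cong(\Z/m)^{\chi+1}$. Multiplying $b$ by an integer matrix
which is invertible modulo $m$, we may make this image congruent modulo
$m$ to a chosen $\Z$-basis of $K''$. Adding elements of $mK$, we may
make it equal to that basis. Neither change affects generation modulo
$m$.

The integers $m$ and $|G|m$ have the same prime divisors, so the image
of $b$ generates $K'$ modulo $|G|m$. Apply Proposition \ref{lift} to
$K'$, with $t=\chi$, with $\alpha$ the identity of $\Lambda^{\chi+1}$,
and with modulus $|G|m$. Lifting the result to $K$, we obtain
$y\in K^{\chi+1}$ such that the image of $b+|G|my$ generates $K'$. Put
$$x=b+m\,y\,(|G|-\Sigma).$$
In $K'$ the family $x$ has the same image as $b+|G|my$, because the
members of $y\Sigma$ are invariant. In $K''$ it has the same image as
$b$, because $(|G|-\Sigma)\Sigma=0$. So by $(*)$ it generates $K$
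modulo every prime not dividing $|G|$. Since $x\equiv b$ modulo $m$, it
also generates $K$ modulo every prime dividing $|G|$. Hence $x$
generates $K$.
\end{proof}

\section{Groups with periodic cohomology}\label{periodic}

We need two further published results. The first is a case of the
cancellation theorem of Bass \cite{Ba}: for finite $G$, a stably free
$\Z G$-module of rank at least $2$ is free. The second is due to
Grunewald and Segal \cite{GS}: there is an algorithm which decides
whether two finite tuples of $s\times s$ integer matrices are
simultaneously conjugate under $GL_s(\Z)$. Thus isomorphism of lattices
is decidable, and when an isomorphism exists it can be found by
enumeration.

\begin{thm}\label{exact}
There is an algorithm which, given the data of Theorem
{\rm\ref{extend}}, finds $d(K)$ generators of $K$. Its running time is
at most a polynomial in the length of the input multiplied by a
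computable function of $|G|$.
\end{thm}
\begin{proof}
By Theorem \ref{extend} we may suppose that $n$ is even and
$\nu_{n+1}=0$, a case which is recognised by computing $\lambda(K)$.
Write $\chi_n=k+1$, where $k\ge0$ by \eqref{rat}. Then
$\lambda(K)=k+1$, and Theorem \ref{extend} gives $k+2$ generators. We
have to decide whether $k+1$ suffice, and if so to find them.

Suppose first that $k\ge2$. We split off a free summand of rank $k-1$.
For any $m\ge2$, Theorem \ref{finite} gives $f:\Lambda^{k+1}\to K$
whose cokernel has finite order $q$ prime to $m$. Compose
multiplication by $q$, regarded as a map $K\to\Img f$, with the
projection $\Img f\to\Lambda^k$ of Lemma \ref{corank}. The result is a
morphism $\alpha_m:K\to\Lambda^k$ whose image contains $q\Lambda^k$,
and which is therefore onto modulo $m$. Now apply Proposition
\ref{lift} with
$$L=K,\quad M=\Lambda^{k-1},\quad t=k-1,\quad\alpha=\alpha_2,\quad\beta=1,\quad
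m=2\,|\Coker(\kappa_0\alpha_2)|,\quad b=\kappa_0\alpha_m .$$
We obtain a surjection $K\to\Lambda^{k-1}$. Lifting the basis of
$\Lambda^{k-1}$ gives, in polynomial time, a decomposition
$K=\bar K\oplus\Lambda^{k-1}$.

If $\bar K$ has two generators then $K$ has $k+1$. Conversely, suppose
that $\Lambda^{k+1}$ maps onto $K$. The kernel of the composite
$\Lambda^{k+1}\to K\to\Lambda^{k-1}$ maps onto $\bar K$. It is stably
free of rank $2$, hence free, and so $\bar K$ has two generators.

If $k\le1$, put $\bar K=K$. In all cases let $j=\min(k,1)$. Then
$(\bar K\otimes\Q)\oplus\Q\cong(\Q G)^{j+1}$, and $K$ has $k+1$
generators if and only if $\bar K$ has $j+1$. By Lemma \ref{corank}
this holds if and only if
\begin{equation}\label{test}
\bar K\cong\Lambda^j\oplus\Lambda/\Sigma\Lambda .
\end{equation}
The lattice $\bar K$ has rank less than $2|G|$. After an application of
Proposition \ref{small}, it has a description of length bounded by a
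polynomial in $|G|$ alone. For a given group order there are only
finitely many such descriptions. So \eqref{test} is decided, and an
isomorphism is found if there is one, in time bounded by a computable
function of $|G|$. An isomorphism gives $k+1$ generators of $K$. If
there is none, then $d(K)=k+2$.
\end{proof}

\begin{rem}{\rm
The test \eqref{test} is the only step in this paper for which we have
no polynomial bound. Its outcome is not determined by the numbers
$\nu_i$ and $\chi_i$. For example, the quaternion group of order $28$
has a presentation with two generators and two relators for which
$\pi(\cP)$ is cyclic, and another for which it is not \cite{MP}.
Algorithms for tests of this kind, under hypotheses on $\Q G$, are
given in \cite{BJ,HJ}.}
\end{rem}

\section{Bounds and extremal examples}

Define integers $b_n(e)$ and $a_n(e)$ by
$$\sum_nb_n(e)T^n=\frac1{(1-T)^e},\qquad
\sum_na_n(e)T^n=\frac1{(1-T)^e(1+T)} .$$
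For $e\ge1$ we have
\begin{equation}\label{ab}
a_n(e)+a_{n-1}(e)=b_n(e)=\binom{n+e-1}{n},\qquad
a_n(e)=\sum_{0\le j\le n/2}b_{n-2j}(e-1),
\end{equation}
and $a_3(e)=\binom{e+1}{3}+e-1$.

We use the theorem of Wall \cite{Wa} that free resolutions for a normal
subgroup and its quotient, with ranks $f'_i$ and $f''_i$, give a free
resolution for the whole group with ranks $\sum_{i+j=n}f'_if''_j$. A
finite cyclic group has a free resolution of rank one in each
dimension. So a group of order $p^e$ has one with ranks $b_n(e)$.

\begin{prop}\label{bounds}
We have $\nu_n\le a_n(\ell)$, with equality if $G$ is elementary
abelian. If $\ell\ge2$ then also $\nu_n^+\le a_n(\ell)$, and if
$\ell=1$ then $\nu_n^+=1$.
\end{prop}
\begin{proof}
If $G$ has prime power order, then Wall's resolution has
$\chi_n=a_n(\ell)$, and Lemma \ref{swan} gives $\nu_n\le a_n(\ell)$.

Otherwise, for every prime $p$ a Sylow $p$-subgroup $P$ has order $p^e$
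with $e\le\ell-1$. Restriction to $P$ is injective on cohomology with
coefficients in an $\F_pG$-module $S$, so
$$\dim H^i(G,S)\le\dim H^i(P,S)\le b_i(e)\dim S\le b_i(\ell-1)\dim S .$$
Discard the negative terms in \eqref{nu}. The second formula of
\eqref{ab} then gives $\nu_n(p)\le a_n(\ell)$.

If $G$ is elementary abelian of order $p^\ell$, then
$\dim H^i(G,\F_p)=b_i(\ell)$, and so $\nu_n\ge a_n(\ell)$. Finally
$a_n(\ell)\ge b_n(\ell-1)\ge1$ for $\ell\ge2$, while $a_n(1)\le1$.
\end{proof}

Substitution in \eqref{ranks} gives the bounds stated in Theorems A and
B. In particular, for a finite group not of prime order, the $|G||R|$
generating identities of \cite{BR} can always be replaced in polynomial
time by at most
$$|R|-|X|+\ell+\binom{\ell+1}{3}$$
identities. No presentation of an elementary abelian group of rank
$\ell\ge2$ allows fewer.

\end{document}
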